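\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{array}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The groups that are fundamental groups\\ of toric origami manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{toric origami manifold, Delzant polytope, origami template, fundamental group}
\subjclass[2020]{Primary: 53D20; Secondary: 57S12, 52B20}

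\begin{abstract}
A toric origami manifold is encoded by Delzant polytopes folded together along facets. Holm and Pires computed its fundamental group in the orientable case, where it is the product of a cyclic group $\Z/m$ and a free group. We compute the fundamental group with no hypothesis on the manifold or on its fold. We then determine exactly which groups occur, in each dimension. In particular, the free factor can be non-abelian only for $m=1,2,3$, and the list in dimension four differs from the list in all higher dimensions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\arraystretch}{1.25}

\section*{Introduction}

A compact symplectic toric manifold is simply connected. This changes once the symplectic form is allowed to fold along a hypersurface. The resulting toric origami manifolds were classified by Cannas da Silva, Guillemin and Pires \cite{CGP} in terms of templates, which are graphs decorated with Delzant polytopes. Holm and Pires \cite[Theorem~2.14]{HP2} proved that an orientable toric origami manifold $M$ with orbit space $X$ has
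$$\pi_1(M)\cong N/N_X\times\pi_1(X)\cong \Z/m\times\Fr_\ell .$$
Here $N$ is the lattice of the torus, $N_X$ is spanned by the facet normals of $X$, and $\Fr_\ell$ is free of rank $\ell$. Throughout, $\Z/0$ means $\Z$. Two questions remain: what happens when $M$ is not orientable, and which of these groups actually arise. We answer both completely.

We begin by finding $\pi_1(M)$ for every toric origami manifold (Theorem~\ref{thm:pi1}). If $k$ components of the fold are not co\"orientable, it is a central extension of $\Fr_\ell*(\Z/2)^{*k}$ by $\Z/m$, which need not split, and it determines the triple $(m,\ell,k)$. Our main result (Theorem~\ref{thm:main}) lists the triples that occur in each dimension. For orientable manifolds it says the following. In dimension $4$ the fundamental groups are exactly
$$\Fr_\ell\ \ (\ell\ge0),\qquad \Z/m\times\Z\ \ (m\ge 0),\qquad \Z/2\times\Fr_\ell\ \ (\ell\ge2),\qquad \Z/3\times\Fr_\ell\ \ (\ell\ge3\text{ odd}).$$
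In each dimension $2n\ge6$ they are these groups together with $\Z/3\times\Fr_\ell$ for even $\ell\ge4$. Thus $\Z/4\times\Fr_2$ and $\Z/3\times\Fr_2$ never occur, while $\Z/3\times\Fr_4$ first appears in dimension $6$. The restrictions come from the convexity of the polytopes, and they fail for general locally standard torus actions (Remark~\ref{rmk:nonexample}).

The theorem of Holm and Pires builds on work of Masuda and Park \cite{MP}. They found an epimorphism $N/N_X\times\pi_1(X)\to\pi_1(M)$ in the orientable case, and showed that $\pi_1(M)\cong\pi_1(X)$ if the fold is co\"orientable and there is a fixed point. The restrictions on $(m,\ell)$ found in these two papers are that $\ell=0$ forces $m=1$, and that $m=0$ forces $\ell=1$. Holm and Pires also gave examples with $\ell=1$ and arbitrary $m$. Ayzenberg, Masuda, Park and Zeng \cite{AMPZ1,AMPZ2} studied the cohomology of these manifolds, and found obstructions of a different kind in the simply connected case. The threshold $m=4$ has a counterpart in the theory of frieze patterns, which we discuss in Remark~\ref{rmk:frieze}.

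Section~\ref{sec:background} fixes our conventions, and Section~\ref{sec:pi1} computes the fundamental group. In Section~\ref{sec:blocks} we study the individual polytopes that can appear when $m\ne1$. In Section~\ref{sec:assemble} we determine how they can be put together, and prove the classification.

\section{Origami manifolds and their templates}\label{sec:background}

An {\bf origami form} on a $2n$-manifold $M$ is a closed $2$-form $\omega$ such that $\omega^n$ vanishes transversally along a hypersurface, called the {\bf fold}, and the restriction of $\omega$ to the fold has maximal rank, with kernel tangent to a fibration by oriented circles. A {\bf toric origami manifold} is a compact connected $(M,\omega)$ with an effective Hamiltonian action of an $n$-torus $\T$. We put $N=\mathrm{Hom}(\Sp^1,\T)\cong\Z^n$. The {\bf normal} of a facet of a rational polytope is its primitive outward normal vector in $N$. A simple rational polytope is {\bf Delzant} if the normals at each vertex form a basis of $N$.

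\subsection{Templates}
To keep graphs and polytopes apart, we speak of nodes and arcs of a graph. An {\bf arc} joins two distinct nodes, and parallel arcs are allowed. A {\bf half-arc} is attached to a single node. Half-arcs are the loops of \cite{HP2}; they are not the dangling edges of that paper.

\begin{definition}
An {\bf origami template} is a finite connected graph $G$, with an $n$-dimensional Delzant polytope $P_v$ for each node $v$ and a {\bf fold facet} $F_e$ for each arc or half-arc $e$, such that:
\begin{enumerate}
\item the $F_e$ with $e$ attached to $v$ are pairwise disjoint facets of $P_v$;
\item if an arc $e$ joins $v$ and $w$, then $P_v$ and $P_w$ coincide in a neighborhood of $F_e$.
\end{enumerate}
\end{definition}

By (2), the normal $\eta_e$ of $F_e$ is the same in both polytopes. The {\bf valence} $r_v$ is the number of arcs and half-arcs at $v$. If $G$ has $L$ nodes, $R$ arcs and $k$ half-arcs, we set $\ell=R-L+1$, so that
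\begin{equation}\label{eq:excess}
\sum_v(r_v-2)=2\ell+k-2 .
\end{equation}

By \cite[Theorem~3.13]{CGP}, moment data give a bijection between toric origami manifolds and origami templates, up to the natural equivalences. The manifold is recovered as follows; see \cite[\S2.3]{CGP} and \cite[\S1]{AMPZ2}. Let $Y_v$ be the symplectic toric manifold of $P_v$, and let $B_e\subset Y_v$ be the toric divisor over $F_e$. Removing invariant open tubular neighborhoods of the $B_e$ leaves a compact manifold $M_v$. Each boundary component $Z_e$ is a principal bundle over $B_e$ for the circle $\eta_e(\Sp^1)$. For each arc $e$ we glue the two copies of $Z_e$ equivariantly. For each half-arc $e$ we identify $x\in Z_e$ with $\eta_e(-1)\cdot x$. The result is $M$.

The half-arcs correspond to the components of the fold that are not co\"orientable. The manifold is orientable if and only if $k=0$ and $G$ is bipartite. The orbit space $X=M/\T$ is the union of the $P_v$ glued along the arcs, so $\pi_1(X)\cong\Fr_\ell$.

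\subsection{The type of a template}
Let $N_v\subset N$ be spanned by the normals of the non-fold facets of $P_v$, and let $N_X=\sum_vN_v$. We apply the Delzant condition at a vertex. If some vertex of some $P_v$ lies on no fold facet, then $N_X=N$. At a vertex of $F_e$, every normal other than $\eta_e$ lies in $N_X$. Hence $N/N_X$ is cyclic, and \emph{each $\eta_e$ generates it}.

\begin{definition}
The {\bf type} of $M$ is the triple $(m,\ell,k)$, where $m\ge0$ is defined by $N/N_X\cong\Z/m$.
\end{definition}

If $m\neq1$, the fold facets of $P_v$ contain all its vertices, so $r_v\ge2$. By \eqref{eq:excess},
\begin{equation}\label{eq:two}
m\ne1\ \Longrightarrow\ 2\ell+k\ge2 .
\end{equation}

\section{The fundamental group of an arbitrary toric origami manifold}\label{sec:pi1}

For integers $m,\ell,k\ge0$, define
$$\Gamma(m,\ell,k)=\big\langle\, \zeta,t_1,\dots,t_\ell,s_1,\dots,s_k\ \big|\ \zeta\text{ central},\ \zeta^m=1,\ s_1^2=\dots=s_k^2=\zeta\,\big\rangle .$$
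This is the free product of $\Z/m\times\Fr_\ell$ and $k$ copies of $\Z/2m$, amalgamated over the common subgroup $\Z/m$. So there is a central extension
\begin{equation}\label{eq:ext}
1\longrightarrow\Z/m\longrightarrow\Gamma(m,\ell,k)\longrightarrow\Fr_\ell*(\Z/2)^{*k}\longrightarrow1 .
\end{equation}
It splits if and only if $k=0$ or $m$ is odd, since the squares of the elements $s_i\zeta^j$ are the odd powers of $\zeta$.

For a connected $\T$-space $W$, the orbits of circle subgroups define a homomorphism $N\to\pi_1(W)$, which commutes with equivariant maps and with changes of basepoint. As in \cite{HP2}, we use the following fact \cite[Theorem~12.1.10]{CLS}: if $W$ is a smooth toric variety, this homomorphism is onto, and its kernel is spanned by the primitive generators of the rays of the fan.

\begin{theorem}\label{thm:pi1}
If $M$ is any toric origami manifold, of type $(m,\ell,k)$, then $\pi_1(M)\cong\Gamma(m,\ell,k)$.
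\end{theorem}

\begin{proof}
The piece $M_v$ is a deformation retract of the toric variety $Y_v\setminus\bigcup_eB_e$, so $\pi_1(M_v)=N/N_v$. Since $B_e$ is simply connected, $\pi_1(Z_e)$ is generated by the fiber $\eta_e$. In particular $N\to\pi_1(Z_e)$ is onto.

We apply van Kampen's theorem to one fold component at a time. All the gluing maps are equivariant, so gluing along a spanning tree of $G$ gives a space with fundamental group $N/\sum_vN_v=N/N_X$. Each of the other $\ell$ arcs adds a generator $t$ and the relations $txt^{-1}=x$ for $x\in N$. At this stage the group is $N/N_X\times\Fr_\ell$.

For a half-arc $e$, the identification amounts to attaching the mapping cylinder of the double cover $Z_e\to\overline Z_e=Z_e/\eta_e(-1)$. The space $\overline Z_e$ is again a circle bundle over $B_e$. So $\pi_1(\overline Z_e)$ is cyclic, generated by its fiber $s_e$, and $\pi_1(Z_e)$ is the subgroup of index two generated by $s_e^2=\eta_e$. The attachment therefore adds the generator $s_e$ and the single relation $s_e^2=\eta_e$.

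Now $s_e$ commutes with $\eta_e$, which generates $N/N_X$, so $N/N_X$ is central. Fix a generator $\zeta$ of this group and write $\eta_e=\zeta^j$. If $m$ is even, then $j$ is odd. If $m$ is odd, we can make $j$ odd by adding $m$ to it. Replacing $s_e$ by $s_e\zeta^{(1-j)/2}$ turns the relation into $s_e^2=\zeta$.
\end{proof}

For $k=0$ this is the formula of Holm and Pires, now without orientability. The next corollary shows that listing the groups is the same as listing the types.

\begin{cor}\label{cor:type}
Two toric origami manifolds have isomorphic fundamental groups if and only if they have the same type.
\end{cor}

\begin{proof}
If $\ell+k\ge2$, the quotient in \eqref{eq:ext} is a non-trivial free product, and so has trivial center. Then $\pi_1(M)$ is non-abelian, its center is $\Z/m$, and its quotient by the center has abelianization $\Z^\ell\times(\Z/2)^k$. If $\ell+k\le1$, then by \eqref{eq:two} the type is $(1,0,0)$, $(1,0,1)$ or $(m,1,0)$. The corresponding groups $\{1\}$, $\Z/2$ and $\Z/m\times\Z$ are abelian and pairwise non-isomorphic.
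\end{proof}

\begin{example}
For $n=1$ the polytopes are intervals, and $G$ is a path or an even cycle. We obtain $\Sp^2$, $\R P^2$, the torus and the Klein bottle, of types $(1,0,0)$, $(1,0,1)$, $(0,1,0)$ and $(0,0,2)$. From now on we assume $n\ge2$.
\end{example}

\section{The polytopes of a template with $N_X\neq N$}\label{sec:blocks}

\begin{definition}
Let $m\ne1$ and let $\chi\colon N\to\Z/m$ be a surjective homomorphism. An {\bf $m$-block} is a Delzant polytope with a set of pairwise disjoint {\bf marked} facets, such that the normals of the unmarked facets lie in $\ker\chi$. It is {\bf full} if these normals span $\ker\chi$. Its {\bf valence} $r$ is the number of marked facets.
\end{definition}

In a template of type $(m,\ell,k)$ with $m\ne1$, each $P_v$ is an $m$-block for $\chi\colon N\to N/N_X$, with the fold facets marked. Conversely, a template built from full $m$-blocks for one $\chi$, whose fold facets are the marked facets, has $N_X=\ker\chi$.

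Every vertex of a block lies on exactly one marked facet, and $\chi$ takes each marked normal to a generator of $\Z/m$. Call a face {\bf lateral} if it is not contained in a marked facet. Each vertex lies on exactly one lateral edge, and the two ends of that edge lie on different marked facets. The sides of a lateral $2$-face $E$ are alternately lateral and contained in marked facets, and each marked facet contains at most one side. If $\sigma$ is the set of normals of the $n-2$ facets containing $E$, then $\chi$ descends to $N/\Z\sigma$, and $E$ is itself an $m$-block for this lattice.

\subsection{Restrictions on the valence}

\begin{lemma}\label{le:polygon}
If $m=0$ or $m\ge4$, every two-dimensional $m$-block is a quadrilateral.
\end{lemma}

\begin{proof}
A $0$-block becomes a $4$-block on reducing $\chi$ modulo $4$, so assume $m\ge4$. List the normals counterclockwise as $u_1,\eta_1,\dots,u_r,\eta_r$, with the $\eta_i$ marked. By the Delzant condition there are integers $a_i,b_i$ with
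$$u_i+u_{i+1}=a_i\eta_i,\qquad \eta_{i-1}+\eta_i=b_iu_i .$$
Applying $\chi$ shows that $m$ divides $a_i$. Put $x_{2i-1}=u_i$ and $x_{2i}=\sqrt m\,\eta_i$, with indices modulo $2r$. Then
$$x_{j-1}+x_{j+1}=c_jx_j\quad\text{with } c_j\in\sqrt m\,\Z .$$
Hence for each $j$ either $c_j=0$ or $|c_j|\ge2$.

Shift the indices so that $x_0$ is a longest vector in the Euclidean norm. Since $x_{-1}\ne x_1$, we have $|x_{-1}+x_1|<2|x_0|$. Thus $c_0=0$ and $x_{2r-1}=-x_1$. The numbers $h_j=\det(x_1,x_j)$ therefore vanish for $j=1$ and $j=2r-1$, and are positive in between. Suppose $r\ge3$. For $2\le j\le2r-2$ we then have $c_jh_j=h_{j-1}+h_{j+1}>0$, so $c_j\ge2$ and $h_{j-1}+h_{j+1}\ge2h_j$. But a convex sequence that vanishes at both ends has no positive term. So $r=2$.
\end{proof}

\begin{lemma}\label{le:prism}
If every lateral $2$-face of a block $P$ is a quadrilateral, then $r=2$, and $P$ is combinatorially the product of either marked facet with an interval.
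\end{lemma}

\begin{proof}
For a vertex $p$, let $p'$ be the other end of the lateral edge at $p$. Let $p$ and $q$ be adjacent vertices of a marked facet $F$. The $2$-face spanned by $pq$ and $pp'$ is lateral, so it is the quadrilateral $pqq'p'$, and the side $p'q'$ lies in a marked facet. The graph of $F$ is connected, so $p\mapsto p'$ takes all the vertices of $F$ into one marked facet $F'$. For the same reason it takes the vertices of $F'$ into $F$. The set of vertices of $F\cup F'$ is thus closed under adjacency, so it contains every vertex of $P$. Finally, $p$ and $p'$ lie on the same unmarked facets, which gives the vertex-facet incidences of $F\times[0,1]$.
\end{proof}

When $m=3$, the {\bf sign} of a marked facet with normal $\eta$ is $\chi(\eta)=\pm1$. A $3$-block is {\bf balanced} if it has equally many marked facets of each sign.

\begin{proposition}\label{prop:valence}
Let $P$ be an $m$-block of valence $r$.
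\begin{enumerate}
\item If $m=0$ or $m\ge4$, then $r=2$.
\item If $m=3$, every lateral $2$-face meets an even number of marked facets, and $r\ne3$. Moreover $P$ is balanced if $n=2$ or $r\le4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas~\ref{le:polygon} and~\ref{le:prism}. For (2), take a lateral edge. Let $\sigma$ be the set of normals of the facets containing it, and let $\eta,\eta'$ be the marked normals at its ends. These map to opposite generators of $N/\Z\sigma\cong\Z$, so $\chi(\eta')=-\chi(\eta)$. Hence both signs occur, and the signs alternate around each lateral $2$-face. This proves the first claim, and balance when $n=2$. If one of the signs occurs only once in $P$, every lateral $2$-face is a quadrilateral, and $r=2$ by Lemma~\ref{le:prism}. So for $r\ge3$ each sign occurs at least twice, which gives the remaining claims.
\end{proof}

\subsection{Constructions of blocks}
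The product of a full $m$-block with any Delzant polytope $Q$ is a full $m$-block of the same valence. Here we mark the facets $F\times Q$ with $F$ marked, and extend $\chi$ by zero. We will use this without comment to raise the dimension.

\begin{example}\label{ex:trapezoid}
The trapezoid $\{0\le y\le1,\ x\le0,\ -x+my\le m+1\}$, with its two horizontal sides marked, is a full $m$-block of valence $2$ for $\chi(x,y)=y \bmod m$. Its double is the example of \cite[\S2]{HP2} with fundamental group $\Z/m\times\Z$.
\end{example}

\begin{lemma}\label{le:grow}
Let $m\in\{2,3\}$, and let $F$ be a marked facet of a full $m$-block $P$ of valence $r$. There is a full $m$-block of valence $r+m-1$, for the same $\chi$, which coincides with $P$ near every marked facet of $P$ other than $F$, and in which those facets are still marked.
\end{lemma}

\begin{proof}
Let $\eta$ be the normal of $F$, and let $u$ be the normal of a facet $U$ that meets $F$. Then $U$ is unmarked. If two facets of a Delzant polytope meet and have normals $a$ and $b$, then cutting off a thin neighborhood of their intersection by a hyperplane with normal $a+b$ gives another Delzant polytope. Its fan is the star subdivision of the old fan at $a+b$. By two or four such cuts, all in a small neighborhood of $F\cap U$, we subdivide the cone spanned by $\eta$ and $u$ along the rays
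\begin{align*}
&\underline{\eta},\quad 2\eta+u,\quad \underline{\eta+u},\quad u &&\text{if } m=2,\\
&\underline{\eta},\quad 3\eta+u,\quad \underline{2\eta+u},\quad 3\eta+2u,\quad \underline{\eta+u},\quad u &&\text{if } m=3.
\end{align*}
Mark the underlined rays. The others lie in $\ker\chi$. A new ray is adjacent only to its two neighbors in the list and to the old rays that spanned a three-dimensional cone with $\eta$ and $u$. Those old rays are unmarked, since they were adjacent to $\eta$. So the marked facets are still pairwise disjoint. No unmarked normal has been lost, so the new block is full.
\end{proof}

We refer to this operation as {\bf growing} $P$ at $F$. Starting from Example~\ref{ex:trapezoid}, it produces $2$-blocks of every valence $r\ge2$, and $3$-blocks of every even valence. Odd valences for $m=3$ require a new example.

\begin{proposition}\label{prop:five}
For $N=\Z^3$ and $\chi(x,y,z)=z\bmod3$, there are full $3$-blocks $Q_4$ and $Q_5$, of valences $4$ and $5$, which coincide near two common marked facets $A$ and $A'$.
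\end{proposition}

\begin{proof}
The unmarked facets come from the inequalities
\begin{gather*}
(1)\ -x\le0,\qquad (2)\ y\le0,\qquad (3)\ x+y\le10,\qquad (4)\ x\le20,\\
(5)\ -2x-y+3z\le4,\qquad (6)\ -x+3z\le9,\qquad (7)\ -x+y+3z\le9 .
\end{gather*}
For $Q_4$ we use (1)--(5) and (6), and for $Q_5$ we use (1)--(5) and (7). The marked facets are given in the table below. The subscript on a point names the two unmarked facets through it.
\begin{center}\small
\begin{tabular}{c|c|l}
block & marked facet & vertices\\ \hline
both & $A\colon\ -z\le0$ & $(0,0,0)_{12}$, $(10,0,0)_{23}$, $(20,-10,0)_{34}$, $(20,-44,0)_{45}$, $(0,-4,0)_{51}$\\
both & $A'\colon\ -x+z\le1$ & $(0,0,1)_{12}$, $(1,0,2)_{25}$, $(0,-1,1)_{51}$\\ \hline
$Q_4$ & $-x+2z\le4$ & $(4,0,4)_{52}$, $(6,0,5)_{26}$, $(6,-1,5)_{65}$\\
$Q_4$ & $z\le6$ & $(9,0,6)_{62}$, $(10,0,6)_{23}$, $(20,-10,6)_{34}$, $(20,-26,6)_{45}$, $(9,-4,6)_{56}$\\ \hline
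$Q_5$ & $-x+2z\le4$ & $(4,0,4)_{52}$, $(6,0,5)_{27}$, $(14,-4,9)_{73}$, $(16,-6,10)_{35}$\\
$Q_5$ & $y+z\le6$ & $(9,0,6)_{72}$, $(10,0,6)_{23}$, $(11,-1,7)_{37}$\\
$Q_5$ & $z\le11$ & $(19,-9,11)_{53}$, $(20,-10,11)_{34}$, $(20,-11,11)_{45}$
\end{tabular}
\end{center}
Both sets are bounded: $x$ and $z$ are bounded, and (2) and (5) then bound $y$. Substitution shows that each listed point satisfies the three indicated inequalities with equality and all the other inequalities of its block strictly. In each case the three normals have determinant $\pm1$. A $3$-polytope with at most $f$ facets has at most $2f-4$ vertices. We have listed $16$ vertices of $Q_4$, which is defined by $10$ inequalities, and $18$ vertices of $Q_5$, which is defined by $11$. So both lists are complete, both polytopes are Delzant, and their marked facets are pairwise disjoint.

All the unmarked normals lie in $\ker\chi$, and those of (2), (4) and (5) span it. The inequalities that are not common to the two polytopes are strict on $A$ and $A'$, so the polytopes coincide near these facets.
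\end{proof}

Combining these constructions with Proposition~\ref{prop:valence} gives all the valences.

\begin{cor}\label{cor:valences}
An $n$-dimensional $m$-block of valence $r\ge2$ exists in the following cases, and in no others. It can always be chosen full.
\begin{enumerate}
\item $r=2$, for every $m\ne1$;
\item $m=2$, for every $r$;
\item $m=3$ and $r$ is even;
\item $m=3$, $n\ge3$, and $r\ge5$ is odd.
\end{enumerate}
\end{cor}

\begin{remark}\label{rmk:frieze}
In the language of frieze patterns, the sequence $(c_j)$ in Lemma~\ref{le:polygon} is a quiddity with entries in $\sqrt m\,\Z$. That a quiddity has an entry of modulus less than $2$ is well known; see Cuntz and T.~Holm \cite{CH}. Quiddities in $\sqrt m\,\Z$ were studied by Mabilat \cite{Mab}. T.~Holm and J\o rgensen \cite{HJ} related friezes with quiddity in $\sqrt2\,\Z$ and $\sqrt3\,\Z$ to Hecke groups, and to dissections into quadrilaterals and hexagons. For $n=2$, growing a block is the analogue of attaching one such quadrilateral or hexagon.
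\end{remark}

\section{Assembling templates from blocks}\label{sec:assemble}

\subsection{Restrictions on the graph}
In this subsection $M$ has type $(m,\ell,k)$ with $m\ne1$. A {\bf matching} is a set of arcs and half-arcs with exactly one member at each node. Counting nodes shows that the number of half-arcs in a matching is congruent to $L$ modulo $2$.

Call $\xi\in N\otimes\R$ generic if it is not constant on any edge of any $P_v$. Such a $\xi$ attains its maximum on $P_v$ at a single vertex, and that vertex lies on a unique fold facet $F_{e(v)}$. Put $\cM_\xi=\{e(v): v\text{ a node of }G\}$.

\begin{lemma}\label{le:matching}
Each $\cM_\xi$ is a matching, and every arc or half-arc belongs to some $\cM_\xi$.
\end{lemma}

\begin{proof}
Suppose that $e(v)$ is an arc from $v$ to $w$. The polytopes $P_v$ and $P_w$ coincide near the maximum point of $\xi$ on $P_v$. So this point is a local maximum on $P_w$, and by convexity a global one. Hence $e(w)=e(v)$, which proves the first claim. The second holds because every vertex of a polytope is the maximum point of some generic $\xi$.
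\end{proof}

A {\bf branch node} is a node of valence at least $3$. A {\bf chain} is a path of arcs that starts and ends at branch nodes, possibly the same one, and whose interior nodes have valence $2$. A matching contains every second arc of a chain. So it contains exactly one of the two end arcs of a chain of even length, and both or neither for a chain of odd length.

\begin{proposition}\label{prop:graph}
Suppose that $m\ne1$.
\begin{enumerate}
\item We have $k\ne1$. If $k=0$, then $L$ is even.
\item If $G$ has exactly one branch node, then $\ell=0$.
\item If $k=0$ and $G$ has at most two branch nodes, then $M$ is orientable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $k=0$, any matching shows that $L$ is even. Suppose $k=1$. Some matching contains the half-arc. Its node has valence at least $2$, so some other matching does not. Then $L$ is both odd and even.

(2) We show that no chain has both ends at one branch node $v$. Such a chain has at least two arcs. If its length is odd, a matching containing its first arc has two members at $v$. If its length is even, the same is true of a matching containing a third arc or half-arc at $v$. Both are impossible. Now if $v$ is the only branch node, any cycle of $G$ passes through $v$, since $G$ is connected, and so would be such a chain.

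(3) If there is no branch node, $G$ is a cycle, and it has even length by (1). A single branch node is excluded by (2) and \eqref{eq:two}. If there are two, $v$ and $w$, then by the proof of (2) the graph is a union of at least three chains from $v$ to $w$. Since $L$ is even, the number of chains of even length is even. Suppose that two of them have even length, and take a matching containing the arc at $v$ of a third chain. It contains the arcs at $w$ of both even chains, which is impossible. So all the chains have odd length, and $G$ is bipartite.
\end{proof}

When $m=3$ there are further restrictions, coming from the signs.

\begin{proposition}\label{prop:three}
Suppose that $m=3$.
\begin{enumerate}
\item We have $k\ne3$. If $n=2$, then $k$ is even.
\item If $k=0$ and every $P_v$ is balanced, then $\ell$ is odd.
\item If $n=2$ and $k=2$, then $\ell$ is even.
\end{enumerate}
\end{proposition}

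\begin{proof}
(1) Let $e$ be an arc or half-arc at $v$. Let $K_e$ be the simplicial complex consisting of those sets of unmarked normals of $P_v$ whose facets have a common point on $F_e$. It is dual to the boundary of $F_e$, and for an arc it is the same at both ends.

Let $\sigma\subset N$ have $n-1$ or $n-2$ elements. At each node $v$, the number of $e$ with $\sigma\in K_e$ is even. Indeed, this number is zero unless $\sigma$ defines a lateral edge or lateral $2$-face of $P_v$. In that case it is the number of marked facets meeting this face, which is $2$ for an edge, and even for a $2$-face by Proposition~\ref{prop:valence}. Summing over $v$ counts each arc twice. We conclude that
\begin{equation}\label{eq:even}
\text{the number of half-arcs $e$ with $\sigma\in K_e$ is even.}
\end{equation}
For $n=2$, taking $\sigma=\emptyset$ shows that $k$ is even.

Now let $n\ge3$, and suppose there are exactly three half-arcs, with complexes $K_1,K_2,K_3$. By \eqref{eq:even}, a simplex of $K_1$ with $n-1$ or $n-2$ elements lies in exactly one of $K_2$ and $K_3$. Two adjacent maximal simplices of $K_1$ share $n-2$ elements, so they lie in the same one. Since the graph of a polytope is connected, we may assume that $K_1\subset K_2$. The same argument applied to $K_2$ then gives $K_2\subset K_1$. A maximal simplex of $K_3$ now lies in one or in three of the complexes, contradicting \eqref{eq:even}.

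(2) Each arc or half-arc $e$ has a well-defined sign $\chi(\eta_e)$. Let $R_\pm$ and $k_\pm$ count the arcs and half-arcs of each sign. If every $P_v$ is balanced, then
\begin{equation}\label{eq:balance}
2R_++k_+=2R_-+k_- .
\end{equation}
For $k=0$ it follows that $R$ is even. As $L$ is also even, $\ell=R-L+1$ is odd.

(3) Every $P_v$ is balanced, so \eqref{eq:balance} holds. Let $e$ and $f$ be the half-arcs, and let $u$ be a vertex of $K_e$. By \eqref{eq:even} it is also a vertex of $K_f$. Both $\{u,\eta_e\}$ and $\{u,\eta_f\}$ are bases of $N$, so $\eta_f\equiv\epsilon\eta_e \pmod{\Z u}$ with $\epsilon=\pm1$. Then $\chi(\eta_f)=\epsilon\chi(\eta_e)$.

Take $\xi=u+\delta\eta_e$, with $\delta>0$ small and generic. Then $e\in\cM_\xi$. On the polygon carrying $f$, the maximum of $\xi$ is at one end of the side with normal $u$, and it is the end on $F_f$ exactly when $\epsilon=1$. So if $\epsilon=1$, then $\cM_\xi$ has two half-arcs and $L$ is even, while $R$ is odd by \eqref{eq:balance}. If $\epsilon=-1$, then $\cM_\xi$ has one half-arc and $L$ is odd, while $R$ is even. In both cases $\ell$ is even.
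\end{proof}

\subsection{The classification}
It turns out that we have now found every obstruction.

\begin{theorem}\label{thm:main}
Let $n\ge2$. The fundamental groups of $2n$-dimensional toric origami manifolds are exactly the groups $\Gamma(m,\ell,k)$ listed below, and distinct triples in the table give non-isomorphic groups. More precisely, each column lists exactly the types of the manifolds described in its heading.
\begin{center}\upshape
\begin{tabular}{c|c|c|c}
 & orientable & non-orientable, with & fold not co\"orientable\\
 & $(k=0)$ & co\"orientable fold $(k=0)$ & $(k\ge1)$\\ \hline
$m=1$ & $\ell\ge0$ & $\ell\ge1$ & all $\ell\ge0$, $k\ge1$\\ \hline
$m=2$ & $\ell\ge1$ & $\ell\ge3$ & all $\ell\ge0$, $k\ge2$\\ \hline
$m=3$, $n=2$ & $\ell$ odd & $\ell\ge5$ odd & $k=2$ and $\ell$ even, or\\
 & & & all $\ell\ge0$, $k\ge4$ even\\ \hline
$m=3$, $n\ge3$ & $\ell\ge1$, $\ell\ne2$ & $\ell\ge5$ & $k=2$ and $\ell\ne1$, or\\
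 & & & all $\ell\ge0$, $k\ge4$\\ \hline
$m=0$ or $m\ge4$ & $\ell=1$ & none & $k=2$ and $\ell=0$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pi1} and Corollary~\ref{cor:type}, it is enough to prove the statement about types.

\medskip
\noindent{\bf The conditions are necessary.}
For $m=1$ we need only note that a graph which is not bipartite has $\ell\ge1$. For $m\ne1$ we have $2\ell+k\ge2$ by \eqref{eq:two}, and $k\ne1$ by Proposition~\ref{prop:graph}(1).

If $m=0$ or $m\ge4$, every valence is $2$ by Proposition~\ref{prop:valence}. So $2\ell+k=2$ by \eqref{eq:excess}. When $k=0$, the manifold is orientable by Proposition~\ref{prop:graph}(3).

If $m=2$, $k=0$ and $\ell\le2$, then \eqref{eq:excess} allows at most two branch nodes, so $M$ is orientable.

Let $m=3$. By Proposition~\ref{prop:valence}, each branch node contributes at least $2$ to the sum \eqref{eq:excess}. If $2\ell+k=4$, there is thus exactly one branch node, and $\ell=0$ by Proposition~\ref{prop:graph}(2). This excludes $(\ell,k)=(2,0)$ and $(1,2)$. Proposition~\ref{prop:three} excludes $k=3$. It also gives all the parity conditions for $n=2$, where every block is balanced. Finally, suppose that $k=0$ and $M$ is not orientable. There are then at least three branch nodes, so $\ell\ge4$. If $\ell=4$, there are exactly three, each of valence $4$. Then every block is balanced, contradicting Proposition~\ref{prop:three}(2). So $\ell\ge5$.

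\medskip
\noindent{\bf The conditions are sufficient for $m\ne1$.}
We use full blocks only, so that $N_X=\ker\chi$. There are three constructions.
\begin{itemize}
\item[(D)] Let $P$ have valence $r$, and let $0\le j<r$. Join two copies of $P$ by arcs along $r-j$ marked facets, and put half-arcs at the remaining $j$ marked facets of each copy. This template $D_j(P)$ has $(\ell,k)=(r-j-1,2j)$. It is orientable for $j=0$.
\item[(K)] Let $P$ and $P'$, of valences $r,r'\ge3$, coincide near two common marked facets $A$ and $A'$. Take copies $P_1,P_2$ of $P$ and $P'_1,P'_2$ of $P'$. Join $P_i$ to $P'_i$ along $A$, and $P_i$ to $P'_{3-i}$ along $A'$. Join $P_1$ to $P_2$, and $P'_1$ to $P'_2$, along all their other marked facets. The graph has $4$ nodes and $r+r'$ arcs, and it contains a triangle. So the manifold is non-orientable, with $(\ell,k)=(r+r'-3,0)$.
\item[(G)] Let $m\in\{2,3\}$. In a template with a half-arc $e$ at $v$, grow $P_v$ at $F_e$ and put half-arcs at the new marked facets. This replaces $(\ell,k)$ by $(\ell,k+m-1)$.
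\end{itemize}

As $r$ runs through the valences in Corollary~\ref{cor:valences}, the templates $D_0(P)$ give the whole first column for $m\ne1$. The templates $D_1(P)$ give all the entries with $k=2$. This finishes the cases $m=0$ and $m\ge4$.

For $m=2$, construction (G) gives all $k\ge3$. In (K), take $r'=3$, choose two marked facets $A,A'$ of $P'$, and obtain $P$ from $P'$ by growing any number of times at other marked facets. This gives every $\ell\ge3$ in the second column.

Let $m=3$. Taking $r'=4$ in (K), and growing $P$ from $P'$ in the same way, gives $\ell=5,7,\dots$ in the second column. For $n\ge3$, taking $P'=Q_4$ and growing $P$ from $Q_5$ gives $\ell=6,8,\dots$. For $k=4$, we get every even $\ell$ by applying (G) to $D_1(P)$ with $r$ even, and every odd $\ell$ from $D_2(P)$ with $r\ge4$ even. Then (G) gives all even $k\ge4$.

By (G) again, it remains to realize $k=5$ for $n\ge3$ and every $\ell$. For $\ell=0$, take $Q_5$ with five half-arcs. For $\ell=1$, join $Q_4$ and $Q_5$ along $A$ and $A'$, and put half-arcs at the other $2+3$ marked facets. For $\ell\ge2$, obtain a block $P$ of valence $\ell+2$ from $Q_4$ or $Q_5$ by growing at facets other than $A$. Form $D_1(P)$ with its two half-arcs at $A$. Replace one of them by an arc to a new copy of $Q_5$, and put half-arcs at the other four marked facets of that copy. The result has $k=5$ and the given $\ell$.

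\medskip
\noindent{\bf The conditions are sufficient for $m=1$.}
Take a $2$-block $P$ of valence at least $\ell+k+3$. We use only some of its marked facets as fold facets. Some vertex then lies on no fold facet, and so $N_X=N$. Two copies of $P$ joined along $\ell+1$ facets, with $k$ half-arcs on one copy, give the first and third columns. For the second, join three copies of $P$ in a triangle along three different facets, and add $\ell-1$ further arcs between two of the copies.
\end{proof}

Holm and Pires showed that an orientable $M$ with $m=0$ is a product \cite[Proposition~2.11]{HP2}. A similar rigidity holds for all $m\ge4$.

\begin{cor}
Let $M$ be a toric origami manifold with co\"orientable fold and with $m=0$ or $m\ge4$. Then $M$ is equivariantly homeomorphic to $Z\times\Sp^1$, where $Z$ is any component of the fold and $\T$ acts trivially on $\Sp^1$.
\end{cor}

\begin{proof}
Let $F$ be the fold facet of $Z$. The graph $G$ is a cycle. By Lemmas~\ref{le:polygon} and~\ref{le:prism}, each $P_v$ is combinatorially $F\times[0,1]$, in a way that preserves the normals of the unmarked facets. Barycentric subdivision realizes these equivalences by homeomorphisms that agree along the fold facets. They fit together to give a homeomorphism $F\times\Sp^1\to X$ that preserves the faces and their isotropy groups. The action on $M$ is locally standard \cite[Lemma~5.1]{HP1}. Such an action is determined up to equivariant homeomorphism by its orbit space, the isotropy groups, and an Euler class in $H^2(X;N)$; see \cite{Yos}. Since $H^2(X;N)=0$, the manifolds $M$ and $Z\times\Sp^1$ have the same data.
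\end{proof}

\begin{remark}\label{rmk:nonexample}
Let $\Sigma$ be a sphere with $\ell+1\ge2$ open discs removed. In $\Sigma\times\T^2$, collapse the circle subgroup $(1,m)$ over one boundary component of $\Sigma$, and the subgroup $(1,0)$ over all the others. The result is a closed orientable $4$-manifold $W_{m,\ell}$ with a locally standard $\T^2$ action, and van Kampen's theorem gives $\pi_1(W_{m,\ell})\cong\Z/m\times\Fr_\ell$. For $m\ge2$, its fundamental group thus has the form allowed by \cite{MP,HP2}. Its Euler characteristic is $0$, so the obstruction of \cite[\S4]{HP2} does not apply either. Nevertheless, by Theorem~\ref{thm:main}, $W_{m,\ell}$ is not homotopy equivalent to any toric origami manifold when $m\ge4$ and $\ell\ge2$, or when $m=3$ and $\ell$ is even.
\end{remark}

\end{document}
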